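\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ux}{\underline{x}}
\newcommand{\fa}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ee}{\mathrm{e}}

\title{Factorization approach to the Gaussian fluctuation\\ of a flat interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funaki studied a linear SPDE which models the density fluctuation of the
Glauber-Kawasaki dynamics near a flat interface. He showed that its stretched
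solution converges to the product of the derivative of the standing wave and
the solution of a stochastic heat equation on the interface. We give a short,
self-contained proof. The spectral theory of Carr and Pego is replaced by one
identity: if $V$ is the potential and $v$ is the periodic profile, the
linearized Allen-Cahn operator almost annihilates the positive function
$\sqrt{2V(v)}$. The proof yields convergence in mean square, for all square
integrable test functions and initial values.
\end{abstract}

\section{Introduction}

The description of random interface motion by stochastic Ginzburg-Landau
equations goes back to Kawasaki and Ohta \cite{KO}, and a rigorous derivation
in one dimension was given in \cite{F95}. More recently, Funaki \cite{F}
proposed a class of SPDEs, with both conservative and non-conservative noises,
for the density fluctuation of the Glauber-Kawasaki dynamics around a flat
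interface of width $K^{-1/2}$. His main result, Theorem 4.1 of \cite{F},
concerns the linear equation. After the normal direction is stretched, its
solution converges as $K\to\infty$ to $\psi(t,\ux)e(z)$, where $e$ is the
normalized slope of the standing wave and $\psi$ solves a stochastic heat
equation. For $d\le2$, Funaki, Landim and Sethuraman \cite{FLS} derived this
limit from the particle system itself.

Both papers rest on the convergence of the semigroup $\ee^{-tK\A}$ to the
projection onto $e$. Here $\A$ is the Allen-Cahn operator linearized around a
profile $v$ with two layers, on a circle of length $\sqrt K$. In \cite{F}, this
convergence is deduced from the theory of Carr and Pego \cite{CP}, which
provides two exponentially small eigenvalues, a uniform gap above them, and an
approximation of their eigenspace by cut-off functions. These results are
combined with global error estimates between $v$ and glued standing waves.

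We use none of these tools. Let $V$ be the double-well potential and set
$S=\sqrt{2V}$. The quantity $\de^2=S(v)^2-(v')^2$ is an exponentially small
constant, and differentiating $S(v)$ twice gives
\begin{equation}\label{eq:key}
\A\,S(v)=\de^2S''(v).
\end{equation}
Since $S(v)\ge\de$, it follows that $\A=D^*D+O(\de)$ on the whole circle, with
an explicit first order operator $D$. This controls both the semigroup and its
normal derivative, which appears because of the conservative noise. Moreover,
$S(v)-v'$ is an almost null vector of $\A$ which concentrates on just one of
the two layers, so no cut-off is needed.

The general techniques are classical. The first order equation $U_0'=S(U_0)$
for the standing wave is known as the Bogomol'nyi equation \cite{B}, and the
factorization by means of a positive function is Jacobi's ground state
substitution. Lower bounds of the type $K\A\ge-C$ are due to de Mottoni and
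Schatzman \cite{dMS} and Chen \cite{C}. Closest to our method is the work of
Fei, Lin, Wang and Zhang \cite{FLWZ}, who obtained elementary proofs of such
bounds from decompositions based on the eigenfunctions for a single layer.
Splitting the space into a kernel and a range is the usual device of mean
ergodic theory; see Kurtz \cite{K} for its use with accelerated semigroups.
Our contribution is to apply these techniques with the functions $S(v)$ and
$S(v)-v'$, built from the exact periodic profile.

Section \ref{sec:2} introduces the SPDE and states three elementary properties
of the profile, which are verified in Appendix \ref{sec:A}. In Section
\ref{sec:3}, we factorize $\A$ and show that the semigroup and its normal
derivative converge. The convergence of the derivative was left open in
\cite{F}; see the discussion before Lemma 3.5 and Remark 4.2 there.

In Section \ref{sec:4}, the Gaussian limit follows from the It\^o isometry.
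Theorem \ref{thm:main} contains Theorem 4.1 of \cite{F}, in which the
convergence is weak in $L^2(\Omega)$ and the data satisfy additional smoothness
and integrability conditions.

\section{Linear SPDE near a flat interface}\label{sec:2}

\subsection{Setting}

We consider $f\in C^\infty(\R)$ whose only zeros are $\rho_-<\rho_*<\rho_+$,
and assume $f'(\rho_\pm)<0$ and $\int_{\rho_-}^{\rho_+}f(u)du=0$. The potential
$V(u)=-\int_{\rho_-}^uf$ is positive on $(\rho_-,\rho_+)$ and has zeros of
order exactly two at $\rho_\pm$. Therefore $S:=\sqrt{2V}$ is the product of
$(u-\rho_-)(\rho_+-u)$ and a smooth positive function on $[\rho_-,\rho_+]$.
In particular, $S\in C^\infty([\rho_-,\rho_+])$,
\begin{equation}\label{eq:S}
-f=SS',\qquad -f'=(S')^2+SS'',
\end{equation}
and $\rho_*$ is the only zero of $S'$ in $[\rho_-,\rho_+]$.

The standing wave $U_0$ is determined by $U_0''+f(U_0)=0$,
$U_0(\pm\infty)=\rho_\pm$ and $U_0(0)=\rho_*$. Integrating once, we have
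$U_0'=S(U_0)$. Set $\check U_0(z)=U_0(-z)$, $\si=\|U_0'\|_{L^2(\R)}$ and
$e(z)=U_0'(-z)/\si>0$. Then
\begin{equation}\label{eq:e}
\si^2=\int_{\rho_-}^{\rho_+}S(u)du,\qquad
\si e=S(\check U_0)=-\check U_0',\qquad e'=-S'(\check U_0)\,e.
\end{equation}

The stretched transition profile $v=\bar v^K:\sqrt K\T\to(\rho_-,\rho_+)$ is a
solution of
\begin{equation}\label{eq:v}
v''+f(v)=0,\qquad \sharp\{z;\,v(z)=\rho_*\}=2,\qquad v(0)=\rho_*,\quad v'(0)<0,
\end{equation}
on the circle of length $\sqrt K$, which does not flatten out to the constant
$\rho_*$:
\begin{equation}\label{eq:layer}
\limsup_{K\to\infty}v'(0)<0.
\end{equation}
Condition \eqref{eq:layer} does not restrict the setting of \cite{F}. It follows
from \eqref{eq:v} when $f'(\rho_*)>0$, and otherwise it only excludes solutions
which form no interface; see Section \ref{sec:A2}.

Let $d\ge1$, $\La=\R\times\T^{d-1}$ and $\La_K=\sqrt K\T\times\T^{d-1}$, with
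points written as $(z,\ux)$. When $d=1$, the variable $\ux$ is absent. We
identify $\sqrt K\T$ with $[-\sqrt K/2,\sqrt K/2)$, so that $\La_K\subset\La$.
Functions on $\La_K$ are always differentiated on the torus first and then
extended by $0$ to $\La$. An operator on $\La_K$ acts on a function on $\La$
through its restriction. We write $\|\cdot\|$ and $\lan\cdot,\cdot\ran$ for the
norm and the inner product of $L^2(\La)$. Throughout, $K$ is sufficiently large
and the constants $C,c>0$ do not depend on $K$.

\subsection{The SPDE and its solution}

Fix $T>0$, $g_1,g_2\in C^\infty([\rho_-,\rho_+])$ and $\Psi(0)\in L^2(\La)$.
On a probability space $(\Omega,\mathcal F,P)$, we take $d+1$ independent white
noises $\dot W^1$, $\dot{\mathbb W}^2=\{\dot W^i\}_{i=2}^d$ and $\dot W$ on
$[0,T]\times\La$. With $\A=-\partial_z^2-f'(v)$, the SPDE (4.1) of \cite{F} is
\begin{align}\label{eq:SPDE}
\partial_t\Psi^K={}&(-K\A+\Delta_{\ux})\Psi^K+\partial_z\big(g_1(v)\dot W^1\big)\\
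&+K^{-1/2}g_1(v)\nabla_{\ux}\cdot\dot{\mathbb W}^2+g_2(v)\dot W\notag
\end{align}
on $\La_K$, where the noises and the initial value $\Psi(0)$ are restricted to
$\La_K$. In terms of the self-adjoint semigroup
$T_t^K=\ee^{t(-K\A+\Delta_{\ux})}$, its mild solution is given by
\begin{align}\label{eq:mild}
\lan\Psi^K(t),H\ran={}&\lan\Psi(0),T_t^KH\ran
-\int_0^t\!\!\int_{\La_K}g_1(v)\,\partial_zT_{t-s}^KH\;W^1(dsdzd\ux)\\
&-K^{-1/2}\int_0^t\!\!\int_{\La_K}g_1(v)\,\nabla_{\ux}T_{t-s}^KH\cdot
 \mathbb W^2(dsdzd\ux)\notag\\
&+\int_0^t\!\!\int_{\La_K}g_2(v)\,T_{t-s}^KH\;W(dsdzd\ux).\notag
\end{align}
The right-hand side is defined for every $H\in L^2(\La)$ and is continuous in
$H$; see \eqref{eq:bound} below. Thus \eqref{eq:mild} gives the pairing of any
such $H$ with $\Psi^K(t)$, extended by $0$ to $\La$.

\subsection{First integral of the profile}

Set $\fa=S(v)$. By \eqref{eq:S} and \eqref{eq:v}, $\fa^2-(v')^2$ is constant,
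and it is positive at a maximum point of $v$. Hence, for some $\de=\de_K>0$,
\begin{equation}\label{eq:first}
\fa^2=(v')^2+\de^2.
\end{equation}
In particular, $\fa\ge\de$ and $\fa\ge|v'|$. The next lemma, shown in Section
\ref{sec:A1}, contains all the further information we need on $v$.

\begin{lem}\label{lem:profile}
{\rm(1)} $\|v'\|^2\le2\si^2$.

{\rm(2)} $\de\le C\ee^{-c\sqrt K}$.

{\rm(3)} As $K\to\infty$, we have $v\to\check U_0$, $\fa\to\si e$ and
$v'\to-\si e$, locally uniformly on $\R$.
\end{lem}

\section{Factorization of the linearized operator}\label{sec:3}

\subsection{Ground state substitution and energy estimates}

On $\sqrt K\T$, define
\[
b=\frac{\fa'}{\fa}=S'(v)\frac{v'}{\fa},\qquad
D=\partial_z-b,\qquad D^*=-\partial_z-b.
\]
By \eqref{eq:first}, Lemma \ref{lem:profile}\,(3) and \eqref{eq:e},
\begin{equation}\label{eq:b}
|b|\le\|S'\|_\infty,\qquad b\to e'/e\ \text{ pointwise on }\R.
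\end{equation}

\begin{lem}\label{lem:factor}
We have $\A\fa=\de^2S''(v)$. Moreover, $\A=D^*D+r$ with a function $r$
satisfying $|r|\le\de\|S''\|_\infty$.
\end{lem}

\begin{proof}
Using $v''=S(v)S'(v)$, \eqref{eq:first} and then \eqref{eq:S}, we compute
\[
\fa''=S''(v)(\fa^2-\de^2)+S'(v)^2\fa=-f'(v)\fa-\de^2S''(v).
\]
This is the first assertion. Since
$D^*D=-\partial_z^2+b'+b^2=-\partial_z^2+\fa''/\fa$, the difference $\A-D^*D$
is the multiplication by $r=\de^2S''(v)/\fa$. The bound follows from
$\fa\ge\de$.
\end{proof}

For a function $F$ on $\La_K$, set $\E(F)=K\|DF\|^2+\|\nabla_{\ux}F\|^2$.

\begin{lem}\label{lem:energy}
For every $H\in L^2(\La)$ and $t>0$,
\[
\|T_t^KH\|\le\ee^t\|H\|,\qquad
\E(T_t^KH)\le\frac{\ee^{2t}}t\|H\|^2,\qquad
\int_0^t\E(T_s^KH)\,ds\le\ee^{2t}\|H\|^2.
\]
\end{lem}

\begin{proof}
Let $L=K\A-\Delta_{\ux}+1$. By Lemma \ref{lem:profile}\,(2), $K|r|\le1$ for
large $K$, so that Lemma \ref{lem:factor} gives $\E(F)\le\lan F,LF\ran$ for
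smooth $F$ on $\La_K$. In particular, the eigenvalues $\mu_j$ of $L$ are
nonnegative. If $a_j$ are the coefficients of $H|_{\La_K}$ in an orthonormal
basis of eigenfunctions of $L$, then
\[
\|T_t^KH\|^2=\ee^{2t}\sum_j\ee^{-2t\mu_j}a_j^2,\qquad
\E(T_t^KH)\le\ee^{2t}\sum_j\mu_j\ee^{-2t\mu_j}a_j^2.
\]
It remains to note that $\mu\ee^{-2t\mu}\le1/t$ and
$\int_0^t\mu\ee^{-2s\mu}ds\le1$ for $\mu\ge0$.
\end{proof}

Since $\partial_z=D+b$, this lemma and the It\^o isometry show that
\eqref{eq:mild} is well defined and
\begin{equation}\label{eq:bound}
E\big[\lan\Psi^K(t),H\ran^2\big]\le C\|H\|^2,\qquad
H\in L^2(\La),\ t\in[0,T].
\end{equation}

\begin{rem}
In Appendix B of {\rm\cite{F}}, $\A$ is stated to be nonnegative. In fact,
$\A v'=0$ and $v'$ changes sign, so the principal eigenvalue of $\A$ is
strictly negative. This instability is well known; see {\rm\cite{MS}} for cubic
$f$. It does not affect the limit, since $\A\ge-C\de$ by Lemma
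\ref{lem:factor}.
\end{rem}

\subsection{Limit of the semigroup}

The function $\fa$ has a bump at each of the two layers. The function $v'$ has
the same two bumps, but with opposite signs. We can therefore select the layer
at $z=0$ by setting
\[
e_K=\frac{\fa-v'}{2\si}\ge0.
\]

\begin{lem}\label{lem:mode}
As $K\to\infty$, we have $K\|\A e_K\|\to0$ and $\|e_K-e\|\to0$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:v} gives $\A v'=0$. Hence
$K\|\A e_K\|\le CK^{5/4}\de^2\to0$ by Lemmas \ref{lem:factor} and
\ref{lem:profile}\,(2). Next, $\lan\fa,v'\ran=\int_{\sqrt K\T}S(v)v'dz=0$ by
periodicity. Thus, by \eqref{eq:first} and Lemma \ref{lem:profile}\,(1), (2),
\[
\|e_K\|^2=\frac{2\|v'\|^2+\de^2\sqrt K}{4\si^2}\le1+o(1).
\]
Since $e_K\to e$ pointwise by Lemma \ref{lem:profile}\,(3), Fatou's lemma gives
$\liminf\lan e_K,e\ran\ge\|e\|^2=1$. Expanding $\|e_K-e\|^2$ completes the
proof.
\end{proof}

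For $H\in L^2(\La)$, define
\[
H_t(z,\ux)=e(z)\,\ee^{t\Delta_{\ux}}\Big(\int_\R H(w,\cdot)e(w)dw\Big)(\ux),
\]
and note that $\|H_t\|\le\|H\|$.

\begin{prop}\label{prop:semigroup}
Let $H\in L^2(\La)$. Then, as $K\to\infty$,
\[
T_t^KH\to H_t\quad\text{and}\quad\partial_zT_t^KH\to\partial_zH_t,
\]
both in $L^2(\La)$ for each $t>0$ and in $L^2([0,T]\times\La)$.
\end{prop}

\begin{proof}
{\it Step 1.} Fix $t>0$. Since $\|T_t^K\|\le\ee^t$, it suffices to show
$T_t^KH\to H_t$ for $H$ in a set whose span is dense. We take the functions of
the two forms
\begin{itemize}
\item[(a)] $H=e(z)h(\ux)$ with $h\in L^2(\T^{d-1})$,
\item[(b)] $H=(\partial_z\chi)/e$ with $\chi\in C_c^\infty(\La)$.
\end{itemize}
If $G\in L^2(\La)$ is orthogonal to all functions of the form (b), then
$\partial_z(G/e)=0$ as a distribution, so $G$ is of the form (a). The span is
therefore dense.

In case (a), $\|H-e_Kh\|\to0$ by Lemma \ref{lem:mode}, and
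$T_t^K(e_Kh)=(\ee^{-tK\A}e_K)(\ee^{t\Delta_{\ux}}h)$. By the same lemma,
\[
\|\ee^{-tK\A}e_K-e_K\|\le\int_0^t\|\ee^{-sK\A}K\A e_K\|\,ds
\le t\ee^tK\|\A e_K\|\to0.
\]
Hence $T_t^KH\to e\,\ee^{t\Delta_{\ux}}h=H_t$.

In case (b), $H_t=0$. For large $K$, the function $F_K=-\si\chi/\fa$ is smooth
on $\La_K$ and $D^*F_K=\si(\partial_z\chi)/\fa$. Since $\fa\to\si e>0$
uniformly on the support of $\chi$, the norm $\|F_K\|$ stays bounded and
$\|H-D^*F_K\|\to0$. The second bound of Lemma \ref{lem:energy} shows that the
operator $DT_t^K$ has norm at most $\ee^t/\sqrt{Kt}$. By duality,
\[
\|T_t^KD^*F_K\|\le\frac{\ee^t}{\sqrt{Kt}}\|F_K\|\to0.
\]
Hence $T_t^KH\to0$.

\smallskip
{\it Step 2.} Since $\partial_zH_t=(e'/e)H_t$, we have
\[
\partial_zT_t^KH-\partial_zH_t=DT_t^KH+b\,(T_t^KH-H_t)+(b-e'/e)H_t.
\]
By Lemma \ref{lem:energy}, the first term is $O(K^{-1/2})$, both in $L^2(\La)$
for each $t>0$ and in $L^2([0,T]\times\La)$. By Step 1 and \eqref{eq:b}, the
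other two terms and $T_t^KH-H_t$ tend to $0$ in $L^2(\La)$ for each $t>0$.
Their norms are bounded uniformly in $K$ and $t\le T$, so they also tend to $0$
in $L^2([0,T]\times\La)$.
\end{proof}

\section{Gaussian fluctuation limit}\label{sec:4}

Let $\psi(t,\ux)$ be the mild solution of the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_t\psi=\Delta_{\ux}\psi+\xi,\qquad
\psi(0,\ux)=\int_\R\Psi(0,z,\ux)e(z)dz,
\end{equation}
on $\T^{d-1}$, driven by
\[
\xi(t,\ux)=\int_\R\big\{-e'g_1(\check U_0)\dot W^1
+e\,g_2(\check U_0)\dot W\big\}(t,z,\ux)\,dz.
\]
Computing its covariance, we see that $\xi$ is a space-time white noise on
$[0,T]\times\T^{d-1}$ multiplied by
$c_*=(\|e'g_1(\check U_0)\|^2+\|e\,g_2(\check U_0)\|^2)^{1/2}$.
The limit field of \cite{F} is $\Psi(t,z,\ux)=\psi(t,\ux)e(z)$, $t>0$. That is,
for $H\in L^2(\La)$,
\begin{align}\label{eq:limit}
\lan\Psi(t),H\ran={}&\lan\Psi(0),H_t\ran
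-\int_0^t\!\!\int_\La g_1(\check U_0)\,\partial_zH_{t-s}\;W^1(dsdzd\ux)\\
&+\int_0^t\!\!\int_\La g_2(\check U_0)\,H_{t-s}\;W(dsdzd\ux).\notag
\end{align}

\begin{thm}\label{thm:main}
Let $d\ge1$, and let $\Psi^K$ be the solution of \eqref{eq:SPDE} with
$\Psi(0)\in L^2(\La)$. Then, for every $t\in(0,T]$ and $H\in L^2(\La)$,
\[
\lim_{K\to\infty}E\big[\lan\Psi^K(t)-\Psi(t),H\ran^2\big]=0.
\]
In particular, $E[\lan\Psi^K(t)-\Psi(t),H\ran J]\to0$ for every
$J\in L^2(\Omega)$.
\end{thm}

We also recover Corollary 4.2 and Theorem 4.4 of \cite{F}. The latter is the
case $d=1$, in which $\psi(t)=\lan\Psi(0),e\ran+c_*B_t$ with a Brownian motion
$B_t$.

\begin{cor}\label{cor:law}
For $t_1,\dots,t_n\in(0,T]$, the vector $(\Psi^K(t_k))_{k=1}^n$ converges in
law to $(\psi(t_k)e)_{k=1}^n$ in $\mathcal D'(\La)^n$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subtract \eqref{eq:limit} from \eqref{eq:mild}. By the It\^o isometry and the
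independence of the noises, the expectation in the theorem equals
\begin{align*}
&\lan\Psi(0),T_t^KH-H_t\ran^2
+\int_0^t\|g_1(v)\partial_zT_s^KH-g_1(\check U_0)\partial_zH_s\|^2ds\\
&\quad+\int_0^t\|g_2(v)T_s^KH-g_2(\check U_0)H_s\|^2ds
+\frac1K\int_0^t\|g_1(v)\nabla_{\ux}T_s^KH\|^2ds.
\end{align*}
The functions $g_i(v)$ are uniformly bounded and converge pointwise to
$g_i(\check U_0)$. Therefore the first three terms tend to $0$ by Proposition
\ref{prop:semigroup}. The last term is at most $CK^{-1}\|H\|^2$ by Lemma
\ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
Let $\{G_j\}$ be the orthonormal basis of $L^2(\La)$ formed by the products of
Hermite functions of $z$ and trigonometric functions of $\ux$. They are
eigenfunctions of $-\partial_z^2+z^2-\Delta_{\ux}$, and the eigenvalues satisfy
$\sum_j\lambda_j^{-d-1}<\infty$. The Hilbert space $\mathcal H$ with squared
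norm $\sum_j\lambda_j^{-d-1}\lan\,\cdot\,,G_j\ran^2$ is continuously embedded
in $\mathcal D'(\La)$. By Theorem \ref{thm:main}, the bound \eqref{eq:bound}
holds for $\Psi(t)$ as well. Hence both fields take values in $\mathcal H$, and
dominated convergence in $j$ gives
$E\|\Psi^K(t_k)-\Psi(t_k)\|_{\mathcal H}^2\to0$ for each $k$. This implies the
joint convergence in law.
\end{proof}

\appendix

\section{Properties of the periodic profile}\label{sec:A}

\subsection{Proof of Lemma \ref{lem:profile}}\label{sec:A1}

This is the classical phase plane computation for an orbit near a separatrix.
By \eqref{eq:v}, the two points where $v=\rho_*$ divide the circle into an arc
on which $v<\rho_*$ is strictly convex and an arc on which $v>\rho_*$ is
strictly concave. Each arc contains exactly one zero of $v'$. In particular,
$v$ takes each value at most twice. Since $|v'|\le S(v)$, we get
\[
\|v'\|^2\le\int_{\sqrt K\T}S(v)|v'|\,dz
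\le2\int_{\rho_-}^{\rho_+}S(u)du=2\si^2,
\]
which is (1).

The zeros of $v-\rho_*$ and of $v'$ cut the circle into four arcs. On each of
them, $\fa$ moves monotonically between $\de$ and $S(\rho_*)$, and
$|\fa'|=|S'(v)|\sqrt{\fa^2-\de^2}$ by \eqref{eq:first}. Therefore
\begin{equation}\label{eq:log}
\int_{\sqrt K\T}|S'(v)|\,dz
=4\int_\de^{S(\rho_*)}\frac{ds}{\sqrt{s^2-\de^2}}
\le4\log\frac{2S(\rho_*)}\de.
\end{equation}
By \eqref{eq:first} again, $(v')^2=v'(0)^2+S(v)^2-S(\rho_*)^2$. Hence
\eqref{eq:layer} gives $(v')^2\ge c$ whenever $v$ lies in a small neighborhood
of $\rho_*$ which does not depend on $K$. Outside this neighborhood, $|S'|$ is
bounded away from $0$. Thus $(v')^2+|S'(v)|\ge c$ on the whole circle.
Integrating this inequality and using (1) and \eqref{eq:log}, we obtain
\[
c\sqrt K\le2\si^2+4\log\frac{2S(\rho_*)}\de,
\]
which is (2).

Finally, $v$ and $\check U_0$ solve the same second order ODE, with
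$v(0)=\check U_0(0)$ and
\[
v'(0)=-\sqrt{S(\rho_*)^2-\de^2}\to-S(\rho_*)=\check U_0'(0).
\]
By continuous dependence on the initial data,
$(v,v')\to(\check U_0,\check U_0')$ locally uniformly. Together with
\eqref{eq:e}, this gives (3).\qed

\subsection{The condition \eqref{eq:layer}}\label{sec:A2}

Here we check that \eqref{eq:layer} holds in the setting of \cite{F}. Suppose
that $v$ satisfies \eqref{eq:v} and $v'(0)\to0$ along a sequence $K\to\infty$.
Then $v\to\rho_*$ locally uniformly along this sequence, by continuous
dependence on the initial data.

When $f'(\rho_*)>0$, this is impossible. Indeed, $y=(v-\rho_*)/v'(0)$ solves
$y''+qy=0$, $y(0)=0$, $y'(0)=1$, where
$q=\int_0^1f'(\rho_*+s(v-\rho_*))ds\to f'(\rho_*)$ locally uniformly. Hence $y$
converges to a sine function and eventually has three zeros in a fixed bounded
interval, which contradicts \eqref{eq:v}.

In the remaining case $f'(\rho_*)=0$, the equation \eqref{eq:v} also has
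solutions of small amplitude for large $K$, so one has to specify which
solution is meant. The transition profile of \cite{F} is the one which
approaches $\check U_0$ rather than $\rho_*$; see (3.4) there. By the first
paragraph, it satisfies \eqref{eq:layer}.

In either case, solutions of \eqref{eq:v} satisfying \eqref{eq:layer} exist for
all large $K$. This is because the period of the orbit through
$(v,v')=(\rho_*,-p)$ is continuous in $p\in(0,S(\rho_*))$ and diverges as
$p\uparrow S(\rho_*)$. Their uniqueness is not used in this paper.

\end{document}
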